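\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lollipop chains and projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2019 Dahlberg, She and van Willigenburg ordered the connected graphs on $N$ vertices by the Schur-positivity of weighted differences of their chromatic symmetric functions. Using an intricate injection on $P$-tableaux, they proved that the lollipop graphs form a chain in this order. We give a short proof with no tableaux and no cases: each Schur coefficient in question is, up to a positive factor, the trace of a product of two orthogonal projections. Separately, we extend the argument to prove the Schur-positivity relations that they conjectured for unit interval graphs.
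\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stanley's chromatic symmetric function $X_G$~\cite{Stan95} enumerates the proper colorings of a graph $G$ according to how often each color is used. Much of its study concerns positivity. For incomparability graphs of $(3+1)$-free posets, Gasharov~\cite{Gasharov} proved Schur-positivity by showing that the Schur coefficients count $P$-tableaux, and Hikita~\cite{Hikita} proved the $e$-positivity conjectured by Stanley and Stembridge~\cite{StanStem}. Dahlberg, She and van Willigenburg~\cite{DSvW} introduced two posets that compare the positivity of different graphs, one for each basis, and showed that in both the lollipop graphs form a chain running from the complete graph up to the path. For the elementary basis this is a quick consequence of a recurrence from~\cite{DvW}. For the Schur basis it is the hardest result of their paper~\cite[Theorem 5.4]{DSvW}. Their proof, the only one we are aware of, starts from Gasharov's theorem and builds an injection in three cases, the last of which repairs a tableau column by column.

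In this paper we reprove that theorem using the Frobenius character formula and linear algebra. The closest earlier work is by Pawlowski~\cite{Paw}. He wrote $X_G$, for forests and chordal graphs, as the image of a product in the group algebra of the symmetric group, and he proved that paths and certain hyperforests are Schur-positive by splitting such a product into two positive semidefinite factors. We use both ideas. What we add is a way to compare two graphs. There is a single sequence of projections $\pi_1,\pi_2,\ldots$ in which the lollipop with a clique of size $m$ corresponds to $\pi_m\pi_{m-1}$. Consecutive lollipops then share one factor, and their other factors have nested images.

Section~\ref{sec:background} recalls the poset and the two textbook facts that we need. Section~\ref{sec:lollipops} contains the entire proof, which consists of Lemma~\ref{lem:lollipop} and a trace computation in Theorem~\ref{thm:main}. Section~\ref{sec:further}, on which that proof does not depend, treats the conjecture on unit interval graphs that closes~\cite{DSvW}.

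\section{Background}
\label{sec:background}

All our graphs are simple and have vertex set $[N]=\{1,\ldots,N\}$. A \emph{coloring} is a map $\kappa:[N]\to\Z^+$, and it is \emph{proper} for $G$ if adjacent vertices receive different colors. Writing $x_\kappa=x_{\kappa(1)}\cdots x_{\kappa(N)}$, the \emph{chromatic symmetric function} of $G$ is
$$X_G=\sum_{\kappa\text{ proper}}x_\kappa .$$
For $m\geq1$ and $n\geq 0$ with $m+n=N$, the \emph{lollipop} $L_{m,n}$ consists of a clique on $[m]$ and the edges $\{i,i+1\}$ for $m\leq i<N$. Thus $L_{1,N-1}=L_{2,N-2}$ is the path $P_N$, and $L_{N,0}$ is the complete graph $K_N$.

Let $[s_\lambda]F$ denote the coefficient of the Schur function $s_\lambda$ in a symmetric function $F$, and call $F$ \emph{Schur-positive} if all these coefficients are non-negative. The poset $\mathcal S_N$ of~\cite{DSvW} consists of the connected graphs on $N$ vertices, identified when their chromatic symmetric functions agree, with $G\geq_s H$ if
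$$X_G-\frac{[s_{(1^N)}]X_G}{[s_{(1^N)}]X_H}\,X_H$$
is Schur-positive. The coefficient $[s_{(1^N)}]X_G$ is always positive; for the graphs we consider, its value will come out of the proofs. So, putting
$$\hX_G=\frac{X_G}{[s_{(1^N)}]X_G},$$
we have $G\geq_s H$ exactly when $\hX_G-\hX_H$ is Schur-positive.

\begin{example}
We have $P_4\geq_s L_{3,1}\geq_s K_4$, since
$$\hX_{P_4}=s_{(1^4)}+\tfrac12s_{(2,1,1)}+\tfrac14s_{(2,2)},\quad
\hX_{L_{3,1}}=s_{(1^4)}+\tfrac13s_{(2,1,1)},\quad
\hX_{K_4}=s_{(1^4)}.$$
\end{example}

We now turn to the symmetric group $\fS_N$. For $\lambda\vdash N$ let $\rho_\lambda$ be the irreducible representation indexed by $\lambda$, realized by real orthogonal matrices and extended linearly to the group algebra $\R\fS_N$. In particular, $\rho_{(1^N)}=\sgn$. Define a linear map $\Phi$ on $\R\fS_N$ by
$$\Phi(w)=\sum_{\kappa\text{ constant on each cycle of }w}x_\kappa\qquad(w\in\fS_N),$$
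so that $\Phi(w)$ is the power-sum symmetric function of the cycle type of $w$. Our first fact is the Frobenius character formula~\cite[Section I.7]{Mac}, which by linearity reads
\begin{equation}\label{eq:frobenius}
[s_\lambda]\Phi(z)=\tr\rho_\lambda(z)\qquad(z\in\R\fS_N).
\end{equation}

Our second fact concerns the \emph{antisymmetrizer} of a subgroup $W\subseteq\fS_N$,
$$\pi(W)=\frac1{|W|}\sum_{w\in W}\sgn(w)\,w.$$
The matrix $\rho_\lambda(\pi(W))$ is the orthogonal projection onto
\begin{equation}\label{eq:image}
\{v:\rho_\lambda(w)v=\sgn(w)v\text{ for all }w\in W\}.
\end{equation}
Indeed, it maps every vector into this subspace, it fixes the subspace pointwise, and it is symmetric because transposing exchanges the terms for $w$ and $w^{-1}$. Note that enlarging $W$ can only shrink the subspace~\eqref{eq:image}, and that $\pi(W)\pi(U)=\pi(U)\pi(W)=\pi(W)$ for every subgroup $U\subseteq W$.

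\section{The lollipop chain in the Schur-positivity poset}
\label{sec:lollipops}

Let $t_i$ be the transposition $(i\ \,i{+}1)$. Every list of the $t_i$ below continues as long as the index is less than $N$, and may be empty. For $1\leq m\leq N$ let $\fS_m$ be the group of permutations of $[m]$, and set
$$W_m=\fS_m\times\langle t_{m+1}\rangle\times\langle t_{m+3}\rangle\times\cdots\subseteq\fS_N,
\qquad \pi_m=\pi(W_m).$$
For $m\geq3$ both $\fS_{m-2}$ and $t_{m-1}$ lie in $\fS_m$, so
\begin{equation}\label{eq:nested}
W_{m-2}\subseteq W_m.
\end{equation}

The following lemma is a variant of Pawlowski's formula for forests~\cite[Section 2.1]{Paw}. Like that formula it rests on merging cycles by transpositions, an argument that goes back to D\'enes~\cite{Denes}.

\begin{lemma}\label{lem:lollipop}
If $m\geq2$, $n\geq 0$ and $m+n=N$, then $[s_{(1^N)}]X_{L_{m,n}}=m!\,2^n$ and
$$\hX_{L_{m,n}}=\Phi(\pi_m\pi_{m-1}).$$
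\end{lemma}

\begin{proof}
We have $\pi_m=\pi(\fS_m)\frac{1-t_{m+1}}2\,\frac{1-t_{m+3}}2\cdots$, and $\pi_m$ absorbs the first factor $\pi(\fS_{m-1})$ of $\pi_{m-1}$. Hence $m!\,2^n\,\pi_m\pi_{m-1}$ equals
$$\sum_{u\in\fS_m}\sgn(u)\,u\,\bigl[(1-t_{m+1})(1-t_{m+3})\cdots\bigr]\bigl[(1-t_m)(1-t_{m+2})\cdots\bigr],$$
where each of $t_m,\ldots,t_{N-1}$ appears once. Expanding gives one permutation, with coefficient $\sgn(u)(-1)^{|S|}$, for each $u\in\fS_m$ and each set $S\subseteq\{m,\ldots,N-1\}$ of indices of chosen transpositions.

Multiply out such a permutation from left to right. When we reach $t_i$, all the earlier factors preserve the set $[i]$. So $i$ and $i+1$ lie in different cycles of the product so far, and multiplying by $t_i$ merges these two cycles. Consequently a coloring $\kappa$ is constant on the cycles of the full product if and only if $\kappa\circ u=\kappa$ and $\kappa(i)=\kappa(i+1)$ for all $i\in S$. Summing over $u$ and $S$ gives
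$$m!\,2^n\,\Phi(\pi_m\pi_{m-1})=\sum_\kappa x_\kappa
\Biggl(\sum_{\substack{u\in\fS_m\\ \kappa\circ u=\kappa}}\sgn(u)\Biggr)
\prod_{i=m}^{N-1}\bigl(1-\delta_{\kappa(i),\kappa(i+1)}\bigr),$$
where $\delta$ is the Kronecker delta. The inner sum is $1$ if $\kappa$ is injective on $[m]$. Otherwise it runs over a group containing a transposition, and so is $0$. The right side is therefore $X_{L_{m,n}}$. Finally, every antisymmetrizer acts as $1$ in the sign representation, so $[s_{(1^N)}]\Phi(\pi_m\pi_{m-1})=1$ by~\eqref{eq:frobenius}.
\end{proof}

\begin{theorem}[Dahlberg, She and van Willigenburg~\cite{DSvW}, Theorem 5.4]\label{thm:main}
For all $m\geq3$ and $n\geq0$ we have
$$L_{m-1,n+1}\geq_s L_{m,n}.$$
Consequently the lollipops on $N$ vertices form a chain in $\mathcal S_N$, with $P_N$ at the top and $K_N$ at the bottom.
\end{theorem}

\begin{proof}
Fix $\lambda\vdash N=m+n$, and let
$$A=\rho_\lambda(\pi_{m-1}),\qquad B=\rho_\lambda(\pi_{m-2})-\rho_\lambda(\pi_m).$$
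The matrix $A$ is an orthogonal projection. So is $B$, because by~\eqref{eq:image} and~\eqref{eq:nested} the image of the orthogonal projection $\rho_\lambda(\pi_{m-2})$ contains that of $\rho_\lambda(\pi_m)$. By Lemma~\ref{lem:lollipop}, equation~\eqref{eq:frobenius} and the cyclic invariance of the trace,
\begin{align*}
[s_\lambda]\bigl(\hX_{L_{m-1,n+1}}-\hX_{L_{m,n}}\bigr)
&=\tr\rho_\lambda(\pi_{m-1}\pi_{m-2})-\tr\rho_\lambda(\pi_m\pi_{m-1})\\
&=\tr(AB)=\tr(ABBA)=\tr\bigl((AB)(AB)^{\mathsf T}\bigr).
\end{align*}
This is the sum of the squares of the entries of $AB$, so it is non-negative.
\end{proof}

All the relations in the theorem are strict, since the coefficients $m!\,2^{N-m}$ for $2\leq m\leq N$ are distinct.

\section{Further relations}
\label{sec:further}

With more representation theory, the same comparison of nested projections applies beyond lollipops. We call a graph $G$ on $[N]$ a \emph{unit interval graph} if $\{i,i+1,\ldots,j\}$ is a clique whenever $i<j$ are adjacent. Let $I_j$ consist of $j$ and its smaller neighbors. Then $I_j$ is both an interval and a clique, and $I_j\setminus\{j\}\subseteq I_{j-1}$ for $j\geq2$.

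Suppose that $G$ is connected and not complete. Let $a$ be the largest integer such that $[a]$ is a clique, and form $G'$ by adding the edges needed to make $[a+1]$ a clique. This replaces $I_{a+1}$ by $[a+1]$ and changes no other $I_j$. In this notation, \cite[Conjecture 6.1]{DSvW} asserts that $G$ lies above $G'$ both in $\mathcal S_N$ and in the corresponding poset for the elementary basis.

Write $\sigma_I$ for the antisymmetrizer of the group of permutations of $I\subseteq[N]$. The next lemma is essentially a case of Pawlowski's formula for chordal graphs~\cite[Section 2.2]{Paw}; see also~\cite{StanStem}.

\begin{lemma}\label{lem:interval}
For a unit interval graph $G$ we have $\hX_G=\Phi(\sigma_{I_1}\cdots\sigma_{I_N})$.
\end{lemma}

\begin{proof}
Let $y_j=1-\sum_{i\in I_j\setminus\{j\}}(i\ j)$. Decomposing into cosets gives $|I_j|\,\sigma_{I_j}=\sigma_{I_j\setminus\{j\}}\,y_j$, and $\sigma_{I_{j-1}}$ absorbs $\sigma_{I_j\setminus\{j\}}$. By induction, $\sigma_{I_1}\cdots\sigma_{I_N}=y_1\cdots y_N/\prod_j|I_j|$. In each term of $y_1\cdots y_N$, a transposition $(i\ j)$ taken from $y_j$ is preceded only by factors fixing $j$, so it merges two cycles. As in Lemma~\ref{lem:lollipop} we get
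$$\Phi(y_1\cdots y_N)=\sum_\kappa x_\kappa\prod_{j=1}^N\bigl(1-\#\{i\in I_j\setminus\{j\}:\kappa(i)=\kappa(j)\}\bigr).$$
If $\kappa$ is proper, the product is $1$. If not, take the least $j$ that has a smaller neighbor of its own color. The clique $I_j\setminus\{j\}$ is properly colored, so this neighbor is unique and the $j$th factor is $0$. Thus $\Phi(y_1\cdots y_N)=X_G$, and the sign representation gives the normalization as before.
\end{proof}

There may now be more than two non-commuting factors, so we use matrices with non-negative entries in place of a sum of squares. This idea, and the first claim of the next lemma, are due to Greene~\cite{Greene}, who worked with symmetrizers.

\begin{lemma}\label{lem:greene}
For each $\lambda\vdash N$ there is an orthonormal basis in which $\rho_\lambda(\sigma_I)$ has non-negative entries for every interval $I$, and $\rho_\lambda(\sigma_{[k]})$ is diagonal for every $k\in[N]$.
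\end{lemma}

\begin{proof}
Young's orthogonal form (see~\cite{OV}) provides an orthonormal basis $\{v_T\}$, indexed by the standard Young tableaux of shape $\lambda$, such that each $v_T$ lies in an irreducible $\fS_k$-submodule for every $k$, and
$$\rho_\lambda(t_i)v_T=d^{-1}v_T+\sqrt{1-d^{-2}}\;v_{t_iT}.$$
Here $d$ is a non-zero integer depending on $i$ and $T$, and $d=\pm1$ when $t_iT$ is not standard. On an irreducible $\fS_k$-module $\sigma_{[k]}$ acts as $0$ or $1$, which proves the second claim.

Multiply each $v_T$ by the sign of the row reading word of $T$. This negates the square root above, so every projection $\rho_\lambda(\frac{1-t_i}{2})$ now has non-negative entries. The first claim is trivial for $|I|=1$. For $|I|\geq 2$ let $M$ be the average of these projections over all $i$ with $i,i+1\in I$. Then $M$ is symmetric with eigenvalues in $[0,1]$, and its fixed space is the intersection of their images, which is the image of $\rho_\lambda(\sigma_I)$. Hence $\rho_\lambda(\sigma_I)=\lim_{r\to\infty}M^r$ has non-negative entries.
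\end{proof}

\begin{theorem}\label{thm:interval}
If $G$ is a connected unit interval graph that is not complete, then $G\geq_s G'$.
\end{theorem}

\begin{proof}
We have $I_j=[j]$ for $j\leq a$, and $\sigma_{[a+1]}=\sigma_{[a+1]}\sigma_{I_{a+1}}$. So Lemma~\ref{lem:interval} gives
$$\hX_G-\hX_{G'}=\Phi\bigl((\sigma_{[a]}-\sigma_{[a+1]})\,\sigma_{I_{a+1}}\cdots\sigma_{I_N}\bigr).$$
Apply $\rho_\lambda$ to this product in the basis of Lemma~\ref{lem:greene}. The first factor becomes a diagonal projection, so every factor has non-negative entries. The trace is therefore non-negative, and~\eqref{eq:frobenius} finishes the proof.
\end{proof}

\begin{remark}
The other half of the conjecture says that $X_G-cX_{G'}$ is $e$-positive, where $c$ is the constant that cancels the $e_{(N)}$ term. This can be read off from Hikita's much deeper theorem~\cite[Theorem 1.6]{Hikita}. At $q=1$ it gives a random sequence of partitions $\lambda^1\subset\cdots\subset\lambda^N$, with $\lambda^j\vdash j$, such that $X_G$ is the expected value of $(\prod_i\lambda^N_i!)\,e_{\lambda^N}$, and such that the law of $\lambda^j$ given the earlier partitions depends on the graph only through $I_j$.

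Since $X_{K_k}=k!\,e_{(k)}$, the first $a$ partitions for $G$ and the first $a+1$ for $G'$ are single rows with probability $1$. After step $a+1$ the two processes obey the same rules. Hence, if $c$ is the probability for $G$ that $\lambda^{a+1}=(a+1)$, then $X_G-cX_{G'}$ is the contribution to $X_G$ of the sequences with $\lambda^{a+1}=(a,1)$. This is $e$-positive and has no $e_{(N)}$ term, as required.
\end{remark}

\end{document}
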